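\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Pseudo-Riemannian Osserman manifolds]{Classification of pseudo-Riemannian Osserman manifolds with diagonalizable Jacobi operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C50, 53B30, 53C35}
\keywords{Osserman conjecture, Jordan Osserman manifolds, special Osserman manifolds, Stiefel--Whitney classes.}

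\begin{abstract}
We prove that a pseudo-Riemannian Osserman manifold with diagonalizable Jacobi operators is flat or locally a rank-one symmetric space. In the signatures $(4,4)$, $(8,8)$ and $(0,16)$ we assume in addition that there are at most two eigenvalues. As a consequence, every Jordan Osserman manifold of indefinite, non-neutral signature is locally a real, complex or quaternionic space form.
\end{abstract}
\maketitle

\section{Introduction and the main theorem}\label{s1}

\noindent Osserman manifolds are those for which the eigenvalues of the Jacobi operator $R_X=R(\cdot,X)X$ are the same for all unit space-like vectors $X$. Flat spaces and rank-one symmetric spaces have this property, and Osserman \cite{oss} conjectured that in Riemannian geometry they are locally the only examples. In this paper, we study the conjecture in arbitrary signature $(p,q)$, where $p$ is the index. Changing the sign of the metric if necessary, we always assume $p\leq q$, and we put $n=p+q\geq2$. We first review the Riemannian results and then the indefinite ones.

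Chi \cite{chi} applied the theory of vector fields on spheres to the eigenspaces of $R_X$, and proved the Riemannian conjecture for $n=4$ and for $n$ not divisible by $4$. Gilkey, Swann and Vanhecke \cite{gsv} proposed to show first that the curvature tensor has a Clifford structure and then to use the second Bianchi identity. Nikolayevsky \cite{nik8,nik} carried out this programme for all $n\neq16$, and for $n=16$ when no eigenvalue has multiplicity $7$ or $8$ \cite{nik16}.

Lorentzian Osserman manifolds have constant curvature \cite{bbg,gkva}. For $p\geq2$, there are many non-symmetric Osserman manifolds with nilpotent Jacobi operators \cite{gkv,giz}, so the conjecture needs a further hypothesis. The two usual ones are that $R_X$ be diagonalizable, or that its Jordan normal form be constant. Gilkey and Ivanova \cite{gi} showed that the second implies the first when $p<q$. The diagonalizable case was solved in signature $(2,2)$ by Bla\v zi\'c, Bokan and Raki\'c \cite{bbr}; see also Derdzinski \cite{der}. In general signature, Bonome, Castro, Garc\'\i a-R\'\i o, Hervella and V\'azquez-Lorenzo \cite{bcghv} classified the \emph{special} Osserman manifolds, for which $R_X$ is diagonalizable with two eigenvalues on $X^\perp$ and the eigenspaces satisfy an additional axiom. B\u adi\c toiu \cite{bad} based on this result his classification of the pseudo-Riemannian submersions with totally geodesic fibres from pseudo-hyperbolic spaces. Andreji\'c \cite{and1,and2} investigated whether the additional axiom can be removed. We remove it in all signatures, and we remove the bound on the number of eigenvalues in all but three.

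\begin{theorem}\label{t:main}
Let $(M,g)$ be a connected Osserman manifold of signature $(p,q)$, $p\leq q$, such that $R_X$ is diagonalizable over $\C$ for every unit space-like vector $X$. If $(p,q)$ is $(4,4)$, $(8,8)$ or $(0,16)$, assume also that $R_X$ has at most two distinct eigenvalues on $X^\perp$. Then, up to a nonzero constant factor in the metric, $M$ is locally isometric to one of the following spaces:
\begin{itemize}
\item[$(a)$] a space of constant curvature;
\item[$(b)$] a complex or quaternionic pseudo-hyperbolic space $\C H^m_t$ or $\mathbb HH^m_t$, $0\leq t\leq m$;
\item[$(c)$] a para-complex or para-quaternionic projective space $\mathbb AP^m$ or $\mathbb BP^m$;
\item[$(d)$] a Cayley plane $\mathbb OH^2_t$, $0\leq t\leq2$, or $\mathbb O'P^2$.
\end{itemize}
\end{theorem}

This solves the Jordan Osserman problem in every indefinite, non-neutral signature.

\begin{theorem}\label{t:jordan}
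Let $(M,g)$ be connected, of signature $(p,q)$ with $0<p<q$. If the Jordan normal form of $R_X$ is the same for all unit space-like vectors $X$, then $M$ has constant curvature or is, up to a nonzero constant factor, locally isometric to $\C H^m_t$ or $\mathbb HH^m_t$.
\end{theorem}

The Riemannian strategy is not available here, because diagonalizable Osserman tensors without a Clifford structure exist in arbitrarily large dimensions (Remark \ref{r:noncliff}). We prove that $\na R=0$ without first classifying the curvature tensor. The earlier solutions of the conjecture are used only in the signatures $(0,4)$, $(2,2)$ and $(0,8)$.

The paper is organized as follows. Section \ref{s2} contains notation and standard facts. In \S\ref{s3}, we describe the spaces of Theorem \ref{t:main} and show that they are the only locally symmetric examples. In \S\ref{s4}, we restrict the complexified Jacobi operator to a Euclidean real form of the complexified tangent space. This gives topological bounds on the multiplicities in any signature. In \S\ref{s5}, we attach to each eigenvalue a substitute for O'Neill's integrability tensor and use it to prove local symmetry. Section \ref{s6} completes the proofs and gives some consequences.

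\section{Preliminaries}\label{s2}

We write $g=\ip{\cdot}{\cdot}$, and we use the conventions $R(X,Y)=[\na_X,\na_Y]-\na_{[X,Y]}$ and $R(X,Y,Z,W)=\ip{R(X,Y)Z}{W}$. The tensor of constant curvature $1$ is $R^1(X,Y)Z=\ip YZX-\ip XZY$.

\begin{defn}
A connected manifold $(M,g)$ is \emph{semisimple Osserman} if there are distinct $\lambda_0,\dots,\lambda_k\in\C$ and positive integers $m_0,\dots,m_k$ such that, for every unit space-like vector $X$, the restriction of $R_X$ to $X^\perp$ is diagonalizable over $\C$ with eigenvalues $\lambda_i$ of multiplicities $m_i$.
\end{defn}

Until the end of \S\ref{s5}, $M$ is semisimple Osserman. Let $o\in M$ and $V=T_oM\otimes\C$. We extend all tensors to $V$ complex multilinearly. The polynomial identities
\[
\det(t-R_X)=t\prod_i(t-\lambda_i\ip XX)^{m_i},\qquad \prod_i(R_X-\lambda_iR^1_X)=0
\]
hold for space-like $X$, hence for all $X\in V$. For every non-null $X\in V$, we thus have an orthogonal decomposition
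\[
X^\perp=E_0(X)\oplus\dots\oplus E_k(X)
\]
into the eigenspaces of $R_X$ for the eigenvalues $\lambda_i\ip XX$. The space $E_i(X)$ is non-degenerate, has dimension $m_i$, and depends only on the line $\C X$. The orthogonal projection $P_i$ onto it is a polynomial function of $X$ on the quadric $\ip XX=1$.

\begin{lemma}\label{l:pert}
Let $L(t)$ be a smooth curve of diagonalizable operators with constant distinct eigenvalues $\mu_i$ and spectral projections $P_i$. Then
\[
P_iL'P_i=0,\qquad P_iL''P_i=-2\sum_{j\neq i}\frac{P_iL'P_jL'P_i}{\mu_i-\mu_j}.
\]
\end{lemma}

\begin{proof}
Let $(L-\mu_i)Z=0$ for a smooth curve $Z(t)$. The first derivative gives $P_iL'Z=0$ and $P_jZ'=P_jL'Z/(\mu_i-\mu_j)$ for $j\neq i$. The second gives $P_iL''Z=-2P_iL'Z'$.
\end{proof}

We denote by $(\na_ZR)_X$ the Jacobi operator of the tensor $\na_ZR$. It is self-adjoint and annihilates $X$. Using parallel transport along a curve through $o$, we obtain from Lemma \ref{l:pert} and linearity in $Z$ that
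\begin{equation}\label{e:diag}
P_i(\na_ZR)_XP_i=0\qquad\text{for all }Z\in V\text{ and all non-null }X\in V.
\end{equation}
The \emph{Szab\'o operator} is $S_X=(\na_XR)_X$; note that $S_{-X}=-S_X$.

Put $f_Z(X,Y)=(\na_ZR)(Y,X,X,Y)$. This is a symmetric function on $V\times V$. The second Bianchi identity reads
\begin{equation}\label{e:bianchi}
2f_Z(X,Y)=df_X(Z,0)+df_Y(0,Z),
\end{equation}
where the differentials are taken at $(X,Y)$ with the subscripts held fixed. It implies the following well-known fact.

\begin{lemma}\label{l:szabo}
If $S_X=0$ for all unit space-like $X$, then $\na R=0$.
\end{lemma}

\begin{proof}
The polynomials $f_X(X,Y)$ and $f_Y(X,Y)$ vanish identically. Differentiating them, we see that both terms on the right of \eqref{e:bianchi} equal $-f_Z(X,Y)$. Hence $f_Z=0$, and so $\na_ZR=0$.
\end{proof}

We shall also use the following theorem.

\begin{theorem}[{\cite[Theorem 1.2]{gi}}]\label{t:gi}
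Let $R$ be an algebraic curvature tensor in signature $(p,q)$, $p<q$. If the Jordan normal form of $R_X$ is the same for all unit space-like $X$, then these operators are diagonalizable over $\R$.
\end{theorem}

\section{The model spaces}\label{s3}

We follow the notation of \cite{bad}. Up to coverings, the spaces $(b)$--$(d)$ of Theorem \ref{t:main} are
\begin{align*}
\C H^m_t&=SU(m-t,t+1)/S(U(1)U(m-t,t)),\\
\mathbb HH^m_t&=Sp(m-t,t+1)/Sp(1)Sp(m-t,t),\\
\mathbb AP^m&=SL(m+1,\R)/GL(m,\R),\\
\mathbb BP^m&=Sp(2m+2,\R)/Sp(2,\R)Sp(2m,\R),\\
\mathbb OH^2_0&=F_{4(-20)}/Spin(9),\qquad \mathbb OH^2_1=F_{4(-20)}/Spin(8,1),\\
\mathbb OH^2_2&=F_4/Spin(9),\qquad\qquad \mathbb O'P^2=F_{4(4)}/Spin(5,4),
\end{align*}
with metrics induced by multiples of the Killing forms. Together with the real space forms, they are the local models of Wolf's isotropic spaces \cite{wolf}. The spaces $\mathbb AP^m$, $\mathbb BP^m$, $\mathbb OH^2_1$ and $\mathbb O'P^2$ have neutral signature, while $\mathbb OH^2_0$ and $\mathbb OH^2_2$ are definite.

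Up to scale, each of these spaces has the same complexified curvature tensor as a compact rank-one symmetric space, and so it is semisimple Osserman. The converse for symmetric spaces follows from standard Lie theory.

\begin{proposition}\label{p:sym}
A locally symmetric, semisimple Osserman manifold satisfies the conclusion of Theorem \ref{t:main}.
\end{proposition}

\begin{proof}
Let $\mathfrak g=\mathfrak h\oplus\mathfrak m$ be the associated symmetric Lie algebra, where $\mathfrak m=T_oM$ and $\mathfrak h=[\mathfrak m,\mathfrak m]\subset\mathfrak{so}(\mathfrak m)$. Then $R_X=-\mathrm{ad}_X^2$ on $\mathfrak m$. Put $\tau=\sum m_i\lambda_i$. For $X,Y\in\mathfrak m$ and $H\in\mathfrak h$, the Killing form satisfies
\[
B(X,Y)=-2\tau\ip XY,\quad B(H,X)=0,\quad B(H,[X,Y])=-2\tau\ip{HX}Y.
\]
If $\tau=0$, then $B=0$ and $\mathfrak g$ is solvable. By Lie's theorem, the eigenvalues of $\mathrm{ad}_X$ are linear forms in $X$. Thus each $\lambda_i\ip XX$ is the square of a complex linear form. This forces $\lambda_i=0$, and $M$ is flat.

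If $\tau\neq0$, then $B$ is non-degenerate, $\mathfrak g$ is semisimple, and $g$ is a multiple of $B$. Choose a compact real form of $\mathfrak g\otimes\C$ stable under the involution. It defines a Riemannian symmetric space of compact type, which is Osserman by \S\ref{s2}. On a maximal flat, the square of each restricted root is therefore a multiple of the metric. Hence the rank is one, and the complexification of $(\mathfrak g,\mathfrak h)$ is one of
\[
(\mathfrak{so}_{n+1},\mathfrak{so}_n),\quad(\mathfrak{sl}_{m+1},\mathfrak{gl}_m),\quad(\mathfrak{sp}_{2m+2},\mathfrak{sp}_2\oplus\mathfrak{sp}_{2m}),\quad(\mathfrak f_4,\mathfrak{so}_9).
\]
By Berger's classification \cite{ber}, the real forms of these pairs give exactly the non-flat real space forms and the spaces listed above.
\end{proof}

\section{The multiplicities of the eigenvalues}\label{s4}

\subsection{Orthogonal bundles}
A \emph{Euclidean form} of a non-degenerate complex subspace of $V$ is the real span of an orthonormal basis of it, all basis vectors having square $+1$. An \emph{orthogonal bundle} is a complex vector bundle $\mathcal E$ with a non-degenerate symmetric bilinear form. Since $O(d,\C)/O(d)$ is contractible, $\mathcal E$ is the complexification of a real subbundle $\mathcal E_\R$ on which the form is positive definite, and $\mathcal E_\R$ is unique up to isomorphism. We define the total Stiefel--Whitney class by $w(\mathcal E)=w(\mathcal E_\R)$. It is multiplicative for orthogonal sums.

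Let $\gamma$ be the tautological line bundle over $\R P^m$ and let $x=w_1(\gamma)$. We regard cohomology classes as polynomials in $\Z_2[x]$ of degree at most $m$. A relation in cohomology whose two sides have degree at most $m$ before truncation is an identity in $\Z_2[x]$.

Let $V_\R$ be any Euclidean form of $V$. Its nonzero vectors are non-null, so the spaces $E_i(X)$ form orthogonal bundles $E_i$ over $P(V_\R)=\R P^{n-1}$, and
\[
E_0\oplus\dots\oplus E_k=\gamma^\perp\otimes\C.
\]
We can therefore use the known restrictions on the splittings of $\gamma^\perp$, as in the Riemannian case (cf.\ \cite{chi,ghs}).

If $n$ is an odd multiple of $2^{4a+b}$, $0\leq b\leq3$, put $\rho(n)=8a+2^b$. We recall three facts. A field of tangent $d$-planes on $S^{n-1}$ with $2d<n$ yields $d$ independent vector fields \cite[27.16]{ste}. There are at most $\rho(n)-1$ independent vector fields on $S^{n-1}$ \cite{adams}. Finally, $\widetilde{KO}(\R P^{n-1})$ is a finite cyclic group generated by $\gamma-1$ \cite[Theorem 7.4]{adams}.

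\begin{lemma}\label{l:top}
Let $\mathcal E$ be a non-degenerate subbundle of rank $d$ of $\gamma^\perp\otimes\C$ over $\R P^{n-1}$. Then the following assertions hold:
\begin{itemize}
\item[(a)] $w_d(\mathcal E)\neq0$.
\item[(b)] If $2d<n$, then $d<\rho(n)$ and $w(\mathcal E)=(1+x)^d$.
\end{itemize}
\end{lemma}

\begin{proof}
The bundle $\mathcal E_\R$ is isomorphic to a summand of $\gamma^\perp$, and $w(\gamma^\perp)=1+x+\dots+x^{n-1}$. Since the top class is multiplicative, we get (a).

Let $0<2d<n$. The pull-back of $\gamma^\perp$ to $S^{n-1}$ is the tangent bundle, so $d<\rho(n)$. Also, $w(\mathcal E)=(1+x)^e$ for some $e>0$, which we may take smaller than the least power of $2$ that is $\geq n$. Let $2^c\leq e<2^{c+1}$. Then $2^c<n$ and $\binom e{2^c}$ is odd, so $w_{2^c}(\mathcal E)\neq0$ and $2^c\leq d$. Thus $e<2d<n$. Therefore $w(\mathcal E)$ has degree exactly $e$, and $e=d$ by (a).
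\end{proof}

\subsection{The dominant eigenvalue}
We number the eigenvalues so that $m_0$ is the largest multiplicity, and we put
\[
\nu=n-1-m_0,\qquad I(X)=E_1(X)\oplus\dots\oplus E_k(X).
\]

\begin{proposition}\label{p:dom}
We have $n>3\nu$ in each of the following cases:
\begin{itemize}
\item[(a)] $n\notin\{2,4,8,16\}$;
\item[(b)] $0<p<q$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) For these dimensions $n\geq3\rho$, where $\rho=\rho(n)$. Let $d$ be the rank of a sum of some of the $E_i$. Lemma \ref{l:top}(b), applied to this sum or to its complement, gives $d<\rho$ or $d\geq n-\rho$. If all $m_i$ were smaller than $\rho$, the first partial sum $m_0+\dots+m_j$ that is $\geq\rho$ would be at most $2\rho-2<n-\rho$. Hence $m_0\geq n-\rho$, that is, $\nu<\rho$.

(b) By Theorem \ref{t:gi}, the $\lambda_i$ are real. Write $T_oM=T^-\oplus T^+$ as an orthogonal sum of a time-like and a space-like subspace, and take $V_\R=\sqrt{-1}\,T^-\oplus T^+$. Over $P(T^+)=\R P^{q-1}$, the real bundle with fibre $X^\perp$ is $T^-\oplus\gamma_+^\perp$, where $\gamma^\perp_+$ is the complement of $\gamma$ in $T^+$. Each real eigenbundle is the orthogonal sum of a time-like subbundle $E_i^-$ and a space-like subbundle $E_i^+$. These project injectively into $T^-$ and $\gamma^\perp_+$, respectively, and $w(E_i)$ restricts to $w(E_i^-)w(E_i^+)$.

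The trivial bundle $T^-$ has rank $p\leq q-1$. So $w(E_i^-)$ divides $1$ in $\Z_2[x]$, and $w(E_i)$ restricts to $w(E_i^+)$. If $2m_i<n$, then $m_i<q$, and $w_{m_i}(E_i)=x^{m_i}$ has nonzero restriction. In that case $E_i^+$ has rank $m_i$ and $E_i^-=0$. Since $p>0$, this cannot happen for all $i$. Hence $2m_0\geq n$, $2\nu<n$, and $E_i^-=0$ for $i\geq1$.

By Lemma \ref{l:top}(b), $w(I)=(1+x)^\nu$. This polynomial divides both $w(\gamma^\perp)$ and $w(\gamma^\perp_+)$ in $\Z_2[x]$. Thus $(1+x)^{\nu+1}$ divides $1+x^n$ and $1+x^q$. The multiplicity of the root $1$ of $1+x^l$ is the largest power of $2$ dividing $l$. Therefore some power $2^c>\nu$ divides $n$ and $q$, and hence also $p$. As $0<p<q$, we get $n\geq3\cdot2^c>3\nu$.
\end{proof}

\section{The Theorem of Local Symmetry}\label{s5}

To prove Theorem \ref{t:main} we need the following result, which holds in every dimension and signature.

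\begin{theorem}\label{t:sym}
A semisimple Osserman manifold is locally symmetric if it has at most two eigenvalues $\lambda_i$, or if $n>3\nu$.
\end{theorem}

One eigenvalue means constant curvature, so we assume $k\geq1$. We first settle the case of two eigenvalues. When $n>3\nu$, we then show that (1) the eigenspace $E_0$ is parallel along geodesics, (2) the remaining part of the Jacobi operator satisfies a second-order differential equation, and (3) this equation allows only one further eigenvalue.

\subsection{The construction of an integrability tensor}\label{s:A}
In this subsection $\lambda=\lambda_0$ may be any one of the eigenvalues. Put $\tilde R=R-\lambda R^1$, and let $K_X$ be the Jacobi operator of $\tilde R$. For non-null $X$, its kernel is $F(X)=\C X\oplus E_0(X)$, and its image is the $\nu$-dimensional space $I(X)$.

We fix $X$ with $\ip XX=1$ and write $K,S,E,F,I$ for $K_X$, $S_X$, $E_0(X)$, $F(X)$, $I(X)$. We denote by $P$ the orthogonal projection onto $I$, by $K^{-1}$ the inverse of $K$ on $I$, and by $\partial_Z$ the derivative with respect to $X$ in the direction $Z$. We also write $\na_ZK=(\na_ZR)_X$.

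The set
\[
\mathcal L=\{(X',Y')\in V\times V\mid \ip{X'}{X'}\neq0,\ K_{X'}Y'=0\}
\]
is a vector bundle over the set of non-null vectors. For $Y\in F$ and $Z\in V$, there is therefore a unique vector $A_Y^*Z\in I$ such that $(Z,A_Y^*Z)$ is tangent to $\mathcal L$ at $(X,Y)$. Thus $PW=A_Y^*Z$ for every tangent vector $(Z,W)$. Differentiating the equation of $\mathcal L$, we get
\begin{equation}\label{e:defA}
KA_Y^*Z=-(\partial_ZK)Y,
\end{equation}
so $A_Y^*Z$ is bilinear in $Y$ and $Z$. Let $A_Y:I\to V$ be the adjoint of $A_Y^*$.

\begin{lemma}\label{l:A}
For $Y,W\in F$, the following assertions hold:
\begin{itemize}
\item[(a)] $K_YX=0$.
\item[(b)] $K_Y=A_YKA_Y^*$. If $Y$ is non-null, then $A_Y$ maps $I$ isomorphically onto $I(Y)$.
\item[(c)] $A_X$ is the inclusion of $I$, and
\[
3\tilde R(X,Y)W=KA_Y^*W,\qquad 3\tilde R(Y,W)X=-2KA_Y^*W.
\]
In particular, $A_Y^*W=-A_W^*Y$ and $A_Y^*X=0$.
\item[(d)] $SY\in I$ and $A_YSY\in I$.
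\end{itemize}
\end{lemma}

Part (a) is the Raki\'c duality principle \cite{rak,nr}. Part (b) is a version, on the subspace $F$, of the factorization of the Jacobi operator used by Nikolayevsky \cite{nik} in the Riemannian case. It has the same form as O'Neill's formula for the base of a submersion from a space form (cf.\ \cite{bad}), which explains our notation.

\begin{proof}
Consider the function $h(X',Y')=\ip{K_{X'}Y'}{Y'}=\ip{K_{Y'}X'}{X'}$. It vanishes on $\mathcal L$, and so do its derivatives in the directions of $0\times V$. These directions and the tangent space of $\mathcal L$ span $V\times V$. Hence $dh=0$ along $\mathcal L$, which gives (a).

It follows that the tangent space of $\mathcal L$ lies in the kernel of the Hessian of $h$ at $(X,Y)$. So the Hessian takes equal values on $(Z,0)$ and on $(0,-A_Y^*Z)$, that is,
\[
\ip{K_YZ}Z=\ip{KA_Y^*Z}{A_Y^*Z}.
\]
This proves (b), since $K_Y$ has rank $\nu$ for non-null $Y$.

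The pairs $(X',X')$ with $X'$ non-null lie in $\mathcal L$, so $A_X^*=P$. Polarizing (a), we get $\tilde R(X,Y)W=-\tilde R(X,W)Y$. The first Bianchi identity then gives $\tilde R(Y,W)X=-2\tilde R(X,Y)W$, and thus
\[
(\partial_WK)Y=\tilde R(Y,W)X+\tilde R(Y,X)W=-3\tilde R(X,Y)W.
\]
Now (c) follows from \eqref{e:defA}.

By \eqref{e:diag}, every $\na_ZK$ maps $F$ into $I$, and every $f_Z$ vanishes on $\mathcal L$. In particular, $SY\in I$, and at $(X,Y)$ we have
\[
df_X(Z,0)=-df_X(0,A_Y^*Z)=-2\ip{SY}{A_Y^*Z}.
\]
Also, $df_Y(0,Z)=2\ip{(\na_YK)Y}Z$. The left side of \eqref{e:bianchi} is zero for all $Z$, so $A_YSY=(\na_YK)Y\in I$.
\end{proof}

\subsection{Case of two eigenvalues}

\begin{proposition}\label{p:two}
If $k=1$, then $M$ is locally symmetric.
\end{proposition}

\begin{proof}
Here $K=\mu P$ with $\mu=\lambda_1-\lambda_0\neq0$, and $K_Y^2=\mu\ip YYK_Y$. By Lemma \ref{l:A}(b), $A_Y^*A_Y=\ip YY\,\mathrm{Id}$ for non-null $Y\in E$, hence for all $Y\in E$. Polarizing, we obtain
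\begin{equation}\label{e:orth}
\ip{A_YZ}{A_{Y'}Z'}+\ip{A_{Y'}Z}{A_YZ'}=2\ip Y{Y'}\ip Z{Z'}
\end{equation}
for $Y,Y'\in E$ and $Z,Z'\in I$.

Let $\hat A$ be the tensor of \S\ref{s:A} for the eigenvalue $\lambda_1$, for which $E$ and $I$ exchange their roles. Given $W\in V$, choose curves $Y(t)\in E_0(X+tW)$ and $Z(t)\in E_1(X+tW)$ through $Y$ and $Z$. Differentiating $\ip{Y(t)}{Z(t)}=0$, we get $\ip{A_YZ+\hat A_ZY}W=0$. Thus $\hat A_ZY=-A_YZ$. Lemma \ref{l:A}(d), applied to both eigenvalues, now shows that $S(E)\subset I$, $S(I)\subset E$, and
\begin{equation}\label{e:types}
A_YSY\in I,\qquad A_{SZ}Z\in E\qquad(Y\in E,\ Z\in I).
\end{equation}
These two vectors are orthogonal. Substituting $(Y,SZ,SY,Z)$ for $(Y,Y',Z,Z')$ in \eqref{e:orth}, we get
\begin{equation}\label{e:key}
\ip{A_{SZ}SY}{A_YZ}=2\ip{SY}Z^2.
\end{equation}

If $Z=SY$ or $Y=SZ$, the left side of \eqref{e:key} vanishes by \eqref{e:types}. Hence $\ip{SY}{SY}=0$ for all $Y\in E$ and $\ip{SZ}{SZ}=0$ for all $Z\in I$. Since $S^2$ is self-adjoint and preserves $E$ and $I$, this means that $S^2=0$.

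Next, we polarize \eqref{e:types}:
\[
A_{Y'}SY+A_YSY'\in I,\qquad A_{SZ}Z'+A_{SZ'}Z\in E.
\]
Taking $Y'=SZ$ and $Z'=SY$, we find $A_{SZ}SY\in I\cap E=0$. By \eqref{e:key}, $\ip{SY}Z=0$ for all $Y\in E$ and $Z\in I$. So $S=0$, and Lemma \ref{l:szabo} applies.
\end{proof}

\subsection{Case $n>3\nu$}
For $u\in I$, define an operator $\beta_u$ on $E$ by
\[
\ip{\beta_uY}W=\ip u{A_Y^*W}.
\]
By Lemma \ref{l:A}(c), $\beta_u$ is skew-adjoint, so its rank is even, and $A_Yu\in I\oplus\im\beta_u$ for all $Y\in F$.

\begin{lemma}\label{l:rank}
If $u\neq0$, then $2\rank\beta_u\geq n-3\nu$. In particular, if $n>3\nu$, the vectors $A_Y^*W$ with $Y,W\in E$ span $I$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:A}(b), the kernel of the linear map $F\to I\oplus\im\beta_u$, $Y\mapsto A_Yu$, consists of null vectors. It is thus a totally isotropic subspace of the non-degenerate space $F$, which has dimension $n-\nu$. Therefore $\nu+\rank\beta_u\geq(n-\nu)/2$. Finally, $u$ is orthogonal to all the vectors $A_Y^*W$ exactly when $\beta_u=0$.
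\end{proof}

\begin{lemma}\label{l:SE}
If $n>3\nu$, then $S(E)=0$.
\end{lemma}

\begin{proof}
Suppose that $U=S(E)\subset I$ has dimension $r>0$. Let $N$ be the kernel of $S|_E$, and let $D$ be the orthogonal complement of $N$ in $E$, so that $\dim D=r$. By Lemma \ref{l:A}(d), $\beta_{SY}Y=0$ for $Y\in E$, and hence $\beta_{SY}W=-\beta_{SW}Y$. Thus, for $u=SY\neq0$, the operator $\beta_u$ annihilates $N\oplus\C Y$. We conclude that
\begin{equation}\label{e:rank}
\im\beta_u\subset D,\qquad 0<n-3\nu\leq2\rank\beta_u\leq2(r-1).
\end{equation}
In particular, for all $Y\in F$, the space $A_Y(U)$ lies in the fixed space $C=I\oplus D$ of dimension $\nu+r$.

Choose a Euclidean form $F_\R$ of $F$ and extend it to one of $V$. We work over $P(F_\R)=\R P^m$, where $m=n-\nu-1\geq2\nu$. Let $\mathcal I$ be the orthogonal bundle with fibre $I(Y)$. By Lemma \ref{l:top}(b), $\nu<\rho(n)$ and $w(\mathcal I)=(1+x)^\nu$. By Lemma \ref{l:A}(b), the spaces $A_Y(U)$ form a bundle $\mathcal U$, which is a subbundle both of $\mathcal I$ and of the trivial bundle $C$. The map $Y\otimes u\mapsto A_Yu$ identifies $\gamma\otimes_\R U$ with $\mathcal U$. As a real bundle, $\mathcal U$ is therefore the sum $2r\gamma$ of $2r$ copies of $\gamma$. We distinguish two cases.

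{\bf Case $2r>\nu$.} Let $\bar C=C/(C\cap C^\perp)$, with the negative of the induced form. Its dimension $c$ satisfies $c\leq\nu+r\leq2\nu\leq m$. The diagonal map embeds $\mathcal U$ as a totally isotropic subbundle of the orthogonal bundle $\mathcal E=\mathcal I\oplus\bar C$. The form is negative definite on $\sqrt{-1}\,\mathcal E_\R$, so taking real parts embeds $\mathcal U$ in $\mathcal E_\R$. Thus $\mathcal E_\R\cong2r\gamma\oplus\eta$, where $\eta$ has rank $\nu+c-2r$. Since $w(\mathcal E)=(1+x)^\nu$, we obtain
\[
(1+x)^{2r-\nu}w(\eta)=1.
\]
The left side has degree at most $c\leq m$. So this is an identity in $\Z_2[x]$, which is absurd.

{\bf Case $2r\leq\nu$.} Since $\rank\beta_u$ is even, \eqref{e:rank} gives $r\geq3$, and therefore
\[
6\leq\nu<\rho(n),\qquad3\nu<n\leq4\nu-2.
\]
Let $2^a$ be the largest power of $2$ dividing $n$. Then $7\leq\rho(n)\leq2a+2$, so $a\geq3$ and $18<n\leq8a+2$. It follows that $(n,\nu)$ is $(24,7)$ or $(32,9)$. In both cases $r\leq4$, so $\rank\beta_u=2$, and $n-3\nu\leq4$ by \eqref{e:rank}. This leaves only $(n,\nu,r)=(24,7,3)$.

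In this last case, $6\gamma$ is a subbundle of the trivial real bundle $C$ of rank $20$ over $\R P^{16}$. Its complement has rank $14$ and total class
\[
(1+x)^{-6}=(1+x^2)(1+x^8+x^{16}).
\]
This class has a nonzero term in degree $16$, a contradiction.
\end{proof}

\begin{lemma}\label{l:ode}
Let $n>3\nu$. Along every space-like geodesic with unit tangent $X$, the spaces $E$ and $I$ are parallel, and the restriction of $K$ to $I$ satisfies
\begin{equation}\label{e:ode}
K''-\tfrac54K'K^{-1}K'+\tfrac43K(K-3\lambda)=0.
\end{equation}
\end{lemma}

\begin{proof}
Here $K'=S$. If $Y(t)$ is a section of $F$, then $KY'=-SY=0$ by Lemma \ref{l:SE}. Thus $F$, $E$, $I$ and $P$ are parallel along all space-like geodesics.

We regard $P$ as a function on the set of space-like vectors. As for $K$, let $\na_ZP$ be its covariant derivative when $X$ is transported in parallel in the direction $Z$, extended complex linearly in $Z$. Consider a variation of the geodesic through geodesics, with Jacobi field $J$. The derivative of $P$ across the variation is $\na_JP+\partial_{J'}P$, and its derivative along the geodesics is zero. Commuting the two derivatives, we get
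\[
(\na_JP+\partial_{J'}P)'=[R(X,J),P].
\]
By linearity, this holds for complex Jacobi fields too. We take $J=\varphi Y$, where $Y$ is a parallel section of $E$ and $\varphi''=-\lambda\varphi$. The values of $\varphi$ and $\varphi'$ at a given time are arbitrary, so
\begin{equation}\label{e:P}
(\partial_YP)'=-\na_YP,\qquad(\na_YP)'=\lambda\,\partial_YP+[R(X,Y),P].
\end{equation}

Let $W$ be another parallel section of $E$, and put $b=A_Y^*W$. Differentiating the relations $PW=0$ and $KW=0$ for an extension of $W$ to a local section of $F$, we find
\[
(\partial_YP)W=-A_W^*Y=b,\qquad(\na_YP)W=K^{-1}(\na_YK)W.
\]
We apply \eqref{e:P} to $W$. Since $R^1(X,Y)W\in F$, Lemma \ref{l:A}(c) gives
\begin{equation}\label{e:b}
Kb'=-(\na_YK)W,\qquad b''=-\lambda b+PR(X,Y)W=\bigl(\tfrac13K-\lambda\bigr)b.
\end{equation}
As $b$ is alternating in $Y$ and $W$, we also have $Kb'=(\na_WK)Y$. The second Bianchi identity
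\[
(\tilde R(Y,W)X)'+(\na_YK)W-(\na_WK)Y=0
\]
now becomes $-\frac23(Kb)'-2Kb'=0$, that is,
\begin{equation}\label{e:b1}
K'b+4Kb'=0.
\end{equation}
Differentiating, we get $K''b+5K'b'+4Kb''=0$. By \eqref{e:b} and \eqref{e:b1}, this says that the left side of \eqref{e:ode} annihilates $b$. Such vectors $b$ span $I$, by Lemma \ref{l:rank}.
\end{proof}

\begin{proposition}\label{p:ratio}
If $n>3\nu$, then $\lambda_i=4\lambda_0$ for every $i\geq1$. In particular, $k=1$.
\end{proposition}

\begin{proof}
Put $\mu_j=\lambda_j-\lambda\neq0$ for $j\geq1$, and fix $i\geq1$. We multiply \eqref{e:ode} by $P_i$ on both sides and use Lemma \ref{l:pert}. This gives
\begin{equation}\label{e:odd}
\sum_{j\neq0,i}c_j\,P_iS_XP_jS_XP_i=\tfrac43\mu_i(\mu_i-3\lambda)P_i,\qquad c_j=\frac2{\mu_i-\mu_j}+\frac5{4\mu_j}.
\end{equation}
We have proved \eqref{e:odd} for real unit space-like $X$. Both sides are polynomial on the complex quadric $\ip XX=1$, in which these vectors are Zariski dense. So \eqref{e:odd} holds on the unit sphere of a Euclidean form $V_\R$.

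Suppose that $\mu_i\neq3\lambda$. By \eqref{e:odd}, a constant multiple of
\[
\Phi_X=\sum_{j\neq0,i}\sqrt{c_j}\,P_jS_X:E_i(X)\to X^\perp
\]
is an isometric embedding. Since $\Phi_{-X}=-\Phi_X$, it identifies $E_i\otimes\gamma$ with a non-degenerate subbundle of $\gamma^\perp\otimes\C$ over $\R P^{n-1}$. By Lemma \ref{l:top}(a), $w_{m_i}(E_i\otimes\gamma)\neq0$.

On the other hand, $2m_i\leq2\nu<n$, so $w(E_i)=(1+x)^{m_i}$ by Lemma \ref{l:top}(b). Hence
\[
w_{m_i}(E_i\otimes\gamma)=\sum_lw_l(E_i)\,x^{m_i-l}=2^{m_i}x^{m_i}=0.
\]
This contradiction shows that $\mu_i=3\lambda$.
\end{proof}

Propositions \ref{p:two} and \ref{p:ratio} together prove Theorem \ref{t:sym}.

\section{Applications of the main theorem}\label{s6}

\noindent We first assemble the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:sym}, it is enough to show that $M$ is locally symmetric. Theorem \ref{t:sym} and Proposition \ref{p:dom} give this if there are at most two eigenvalues, if $n\notin\{2,4,8,16\}$, or if $0<p<q$. The first of these cases includes $n=2$ and, by hypothesis, the signatures $(4,4)$, $(8,8)$ and $(0,16)$.

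The signatures $(0,4)$, $(0,8)$ and $(2,2)$ remain, and there the result is known. Riemannian Osserman manifolds of dimensions $4$ and $8$ are locally symmetric by \cite{chi} and \cite{nik8}, respectively. In signature $(2,2)$ we refer to \cite{bbr}, or argue as follows, which allows for non-real eigenvalues. The metric is Einstein, and $W^-=0$ for a suitable local orientation \cite{gkv}. Then $W^+$ is diagonalizable over $\C$ with constant eigenvalues. By \cite[Theorem 6.1]{der}, either $\na W^+=0$ or the metric is one of Petrov's Ricci-flat metrics. The latter have $W^-\neq0$ by \cite[Remark 4.3]{der}. Hence $\na R=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:jordan}]
By Theorem \ref{t:gi}, $M$ is semisimple Osserman. Its signature is none of the three exceptional ones, so Theorem \ref{t:main} applies. The spaces $(c)$ and $(d)$ do not occur, since they are definite or neutral.
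\end{proof}

Comparing with the dimensions and signatures of the model spaces, we get the following rigidity statement.

\begin{corollary}
A semisimple Osserman manifold of odd dimension has constant curvature. So does a manifold as in Theorem \ref{t:jordan} for which $p$ or $q$ is odd.
\end{corollary}

The next corollary shows that the axiom on the eigenspaces can be omitted from the classification of special Osserman manifolds in \cite{bcghv}. It answers, for Osserman manifolds, the question studied in \cite{and1,and2}.

\begin{corollary}
In any signature, a semisimple Osserman manifold with exactly two eigenvalues is, up to a nonzero constant factor, locally isometric to one of the spaces $(b)$--$(d)$ of Theorem \ref{t:main}. In particular, the eigenvalues are real, and one is four times the other.
\end{corollary}

\begin{remark}
The condition $p<q$ in Theorem \ref{t:jordan} cannot be relaxed to $p\leq q$. For every $p=q\geq2$, there are Jordan Osserman manifolds with nonzero nilpotent Jacobi operators. Nor can space-like vectors be replaced by time-like ones when $2\leq p<q$. Both kinds of examples can be found in \cite[Theorem 2.4]{giz}.
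\end{remark}

\begin{remark}\label{r:noncliff}
We exhibit diagonalizable Osserman algebraic curvature tensors without a Clifford structure in every signature $(4l,4l)$, $l\geq2$. Left multiplication by suitable null imaginary para-octonions gives skew-adjoint operators $J_1,\dots,J_4$ on $(\mathbb O')^l$ such that $J_aJ_b+J_bJ_a$ equals $-\mathrm{Id}$ when $\{a,b\}$ is $\{1,2\}$ or $\{3,4\}$, and equals $0$ otherwise. Let $\sigma$ change the sign of the first coordinate, and put
\[
e_1=J_1X,\qquad e_2=J_2X,\qquad e_3=(J_3+\sigma J_2)X,\qquad e_4=J_4X.
\]
For skew-adjoint $J$, the operator $JX\otimes JX$ is the Jacobi operator of an algebraic curvature tensor. By polarization, so is
\[
R_X=2(e_1\otimes e_2+e_2\otimes e_1)+4(e_3\otimes e_4+e_4\otimes e_3).
\]
With $\varepsilon=\ip XX$ and $s=\ip{\sigma X}X$, we compute
\[
R_Xe_1=\varepsilon e_1+2se_4,\quad R_Xe_2=\varepsilon e_2,\quad R_Xe_3=2\varepsilon e_3+se_2,\quad R_Xe_4=2\varepsilon e_4.
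\]
For $\varepsilon\neq0$, the $e_a$ span a non-degenerate $4$-space, and $R_X$ is diagonalizable with eigenvalues $0,\varepsilon,2\varepsilon$. For a general null vector $X$, we have $R_X^2=4s(e_2\otimes e_4+e_4\otimes e_2)\neq0$. A tensor with a Clifford structure, in contrast, satisfies $R_X^2=0$ for every null $X$, because the image of $R_X$ is then totally isotropic.
\end{remark}

\begin{remark}
We do not settle the signatures $(4,4)$, $(8,8)$ and $(0,16)$ completely. By Theorem \ref{t:sym}, a counterexample in one of them would have at least three eigenvalues, all of multiplicity at most $4$ if $n=8$, and at most $9$ if $n=16$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{adams} J. F. Adams, \emph{Vector fields on spheres}, Ann. of Math. \textbf{75} (1962), 603--632.

\bibitem{and1} V. Andreji\'c, \emph{Duality principle and special Osserman manifolds}, Publ. Inst. Math. (Beograd) \textbf{94(108)} (2013), 197--204.

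\bibitem{and2} V. Andreji\'c, \emph{Quasi-special Osserman manifolds}, Filomat \textbf{28} (2014), 623--633.

\bibitem{bad} G. B\u adi\c toiu, \emph{Classification of pseudo-Riemannian submersions with totally geodesic fibres from pseudo-hyperbolic spaces}, arXiv:1001.4490.

\bibitem{ber} M. Berger, \emph{Les espaces sym\'etriques noncompacts}, Ann. Sci. \'Ecole Norm. Sup. \textbf{74} (1957), 85--177.

\bibitem{bbg} N. Bla\v zi\'c, N. Bokan and P. Gilkey, \emph{A note on Osserman Lorentzian manifolds}, Bull. London Math. Soc. \textbf{29} (1997), 227--230.

\bibitem{bbr} N. Bla\v zi\'c, N. Bokan and Z. Raki\'c, \emph{Osserman pseudo-Riemannian manifolds of signature $(2,2)$}, J. Aust. Math. Soc. \textbf{71} (2001), 367--395.

\bibitem{bcghv} A. Bonome, R. Castro, E. Garc\'\i a-R\'\i o, L. Hervella and R. V\'azquez-Lorenzo, \emph{Pseudo-Riemannian manifolds with simple Jacobi operators}, J. Math. Soc. Japan \textbf{54} (2002), 847--875.

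\bibitem{chi} Q.-S. Chi, \emph{A curvature characterization of certain locally rank-one symmetric spaces}, J. Differential Geom. \textbf{28} (1988), 187--202.

\bibitem{der} A. Derdzinski, \emph{Curvature-homogeneous indefinite Einstein metrics in dimension four: the diagonalizable case}, arXiv:math/0211248.

\bibitem{gkva} E. Garc\'\i a-R\'\i o, D. N. Kupeli and M. E. V\'azquez-Abal, \emph{On a problem of Osserman in Lorentzian geometry}, Differential Geom. Appl. \textbf{7} (1997), 85--100.

\bibitem{gkv} E. Garc\'\i a-R\'\i o, D. N. Kupeli and R. V\'azquez-Lorenzo, \emph{Osserman manifolds in semi-Riemannian geometry}, Lecture Notes in Math. 1777, Springer, 2002.

\bibitem{gi} P. Gilkey and R. Ivanova, \emph{Spacelike Jordan Osserman algebraic curvature tensors in the higher signature setting}, arXiv:math/0205072.

\bibitem{giz} P. Gilkey, R. Ivanova and T. Zhang, \emph{The spectral geometry of the Riemann curvature tensor}, arXiv:math/0206129.

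\bibitem{gsv} P. Gilkey, A. Swann and L. Vanhecke, \emph{Isoparametric geodesic spheres and a conjecture of Osserman concerning the Jacobi operator}, Quart. J. Math. Oxford \textbf{46} (1995), 299--320.

\bibitem{ghs} H. Glover, W. Homer and R. Stong, \emph{Splitting the tangent bundle of projective space}, Indiana Univ. Math. J. \textbf{31} (1982), 161--166.

\bibitem{nik8} Y. Nikolayevsky, \emph{Osserman manifolds of dimension $8$}, Manuscripta Math. \textbf{115} (2004), 31--53.

\bibitem{nik} Y. Nikolayevsky, \emph{Osserman conjecture in dimension $n\neq8,16$}, Math. Ann. \textbf{331} (2005), 505--522.

\bibitem{nik16} Y. Nikolayevsky, \emph{On Osserman manifolds of dimension $16$}, in: Contemporary Geometry and Related Topics, Univ. Belgrade, 2006.

\bibitem{nr} Y. Nikolayevsky and Z. Raki\'c, \emph{The duality principle for Osserman algebraic curvature tensors}, arXiv:1512.06932.

\bibitem{oss} R. Osserman, \emph{Curvature in the eighties}, Amer. Math. Monthly \textbf{97} (1990), 731--756.

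\bibitem{rak} Z. Raki\'c, \emph{On duality principle in Osserman manifolds}, Linear Algebra Appl. \textbf{296} (1999), 183--189.

\bibitem{ste} N. Steenrod, \emph{The topology of fibre bundles}, Princeton Univ. Press, 1951.

\bibitem{wolf} J. A. Wolf, \emph{Spaces of constant curvature}, McGraw-Hill, 1967.

\end{thebibliography}
\end{document}
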